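# STRONGLY EQUIVALENT NONISOMORPHIC MODELS: A MAIN GAP FOR COUNTABLE THEORIES

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which countable theories have a strong nonstructure theorem at suitable successor cardinals. For all the other countable theories, superstable or not, we prove a decomposition theorem and show that a game of fixed length decides isomorphism.

## 1. Introduction and basic definitions

A theory has a strong nonstructure theorem in power $\lambda$ if no Ehrenfeucht–Fraïssé game, played along a tree without $\lambda$-branches, separates all its nonisomorphic models of that power. Hyttinen, Shelah and Tuuri proved such theorems for several classes of theories. Here we find the exact dividing line for countable theories. We call the theories on the structure side *arboreal* (see Definitions 1.3 and 1.4).

**1.1 Theorem.** *Let $T$ be a countable complete theory with infinite models, $\mu=\mu^{<\mu}>(2^\omega)^+$ and $\lambda=\mu^+=2^\mu$.*

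*(i) If $T$ is arboreal and $M,M'$ are models of $T$ of power $\lambda$ with $M\equiv^\lambda_{\mu\times\omega_1}M'$, then $M\cong M'$.*

*(ii) If $T$ is not arboreal, then it has a model $M$ of power $\lambda$ such that for every $\lambda^+,\lambda$-tree $t$, some model $M'$ of power $\lambda$ satisfies $M\equiv^\lambda_tM'$ and $M\not\cong M'$.*

Under GCH this applies to every regular $\mu\ge\aleph_3$. The structure theory behind (i) needs no cardinal assumptions.

**1.2 Theorem.** *Every model of an arboreal theory is primary over an independent tree of models of power $\le2^\omega$, in which each node has countably many predecessors.*

The conclusion of 1.1(ii) was proved in [HT] for unstable theories and for superstable theories with dop or otop. It was proved in [HS3] for stable theories with dop, and we quote that case. On the structure side, the classifiable theories are treated in [Sh] XIII, and the theory of $\omega$ refining equivalence relations in [HS1]. What remained were the stable unsuperstable theories without dop.

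Shelah asked for a decomposition theorem for such theories in [Sh1] §4. In [Sh2] he predicted a dichotomy whose structure side has the form of Theorem 1.2, and he used forcing to get nonstructure for the theories which are not strongly stable. The conjectures in [Sh2] are phrased for a modified game, which we do not consider. We use the original game of [HT] and [HS3].

The main obstacle is that ranks are not available without superstability. We replace them by the assumption that one special kind of forking chain is finite, and we show that an infinite chain of this kind gives strong nonstructure. The assumption is related to the variants of strong stability in [Sh3].

**1.3 Definition.** (i) A tree has *unique limits* if each node at a limit level is determined by its predecessors. A *$\lambda^+,\lambda$-tree* is a rooted tree with unique limits which has no chain of power $\lambda$, and whose nodes have at most $\lambda$ immediate successors. By $\mu\times\omega_1$ we mean the ordinal $\mu\cdot\omega_1$, regarded as a tree.

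(ii) In each round of the game $G^\lambda_t(M,M')$, player $\forall$ picks a node of $t$ above his earlier nodes and fewer than $\lambda$ elements of one model. Player $\exists$ matches them with elements of the other model, so that the whole correspondence remains a partial isomorphism. A player who cannot move loses. The notation $M\equiv^\lambda_tM'$ means that $\exists$ has a winning strategy.

For stable $T$ we work in the monster model of $T^{eq}$, and $a,b,c,\dots$ are finite tuples. An *independent pair* over a model $M_0$ consists of models $M_1,M_2\supseteq M_0$ with $M_1\downarrow_{M_0}M_2$. A model is *primary* over $X$ if it is constructed from $X$ by successively realizing isolated types. We use dop in the following form ([Sh] X §2). The theory does not have dop iff, for every independent pair with $M_0,M_1,M_2$ $\aleph_1$-saturated, each nonalgebraic type over the $F^a_{\aleph_1}$-prime model over $M_1M_2$ is nonorthogonal to $M_1$ or to $M_2$.

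**1.4 Definition.** (i) A *horizontal chain* consists of a tuple $c$, sets $A_0\subseteq A_1\subseteq\cdots$ and tuples $b_n\in A_{n+1}$ such that, for all $n<\omega$,
$$b_n\downarrow_{A_0}A_n\qquad\text{and}\qquad c\text{ forks with }b_n\text{ over }A_n.$$

(ii) A countable complete theory is *arboreal* if it is stable, does not have dop, has no horizontal chain, and has a primary model over every independent pair of countable models.

To get a horizontal chain it is enough to have $b_n\downarrow_AA_n$ for a fixed $A\subseteq A_0$, and the $b_n$ may be infinite. If there is no horizontal chain, then no tuple forks with every member of an infinite independent sequence. By [Sh] XII, the superstable arboreal theories are exactly the classifiable ones. The theory of $\omega$ refining equivalence relations with infinite splitting is an unsuperstable example.

A type $p\in S(X)$ is *$\ell$-isolated* if for each $\varphi(x,y)$, one formula of $p$ decides $\varphi(x,b)$ for all $b\in X$. A set is *$\ell$-atomic* over $X$ if all its tuples have $\ell$-isolated types over $X$. An $\ell$-atomic model over $X$ is understood to contain $X$. We write $X\subseteq_tY$ if $X\subseteq Y$ and every formula over $X$ with a solution in $Y$ has one in $X$. If $N\subseteq X$ is a model and $X\downarrow_NY$, then $X\subseteq_tXY$. We say that $Z$ is *dominated* by $X$ over $N$ if $Y\downarrow_NX$ always implies $Y\downarrow_NXZ$.

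The next two theorems collect the known facts that we need. In both, $T$ is countable and stable.

**1.5 Theorem.** ([Sh] IV and XII §2; see also the appendix of [BHHL])

*(i) Every consistent formula over $X$ lies in an $\ell$-isolated type over $X$. Being $\ell$-atomic is transitive, and every $\ell$-atomic set over $X$ lies in an $\ell$-atomic model over $X$, which can be taken countable if the sets are. If $X$ is countable, any given nonisolated type over $X$ is omitted in some countable $\ell$-atomic model over $X$.*

*(ii) Let $X\subseteq_tY$ and let $Z$ be $\ell$-atomic over $X$. Then $tp(Z/X)\vdash tp(Z/Y)$, the same formulas witness that $Z$ is $\ell$-atomic over $Y$, and $XZ\subseteq_tYZ$. Hence a tuple from $Z$ is isolated over $X$ iff it is isolated over $Y$, and constructions over $X$ are constructions over $Y$.*

*(iii) If $N\subseteq X$ is a model, every $\ell$-atomic set over $X$ is dominated by $X$ over $N$.*

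*(iv) A primary model over $X$ is atomic over $X$, is unique up to isomorphism over $X$, and embeds over $X$ into every model containing $X$.*

**1.6 Theorem.** ([Sh] V and X §1, [Pi] Ch. 1; for (iv) see [Hy] and [OU])

*(i) If $p$ is a strong type over $B\supseteq A$, $p\perp A$ and $B\downarrow_AC$, then $p\perp C$.*

*(ii) A type orthogonal to $stp(X/A)$ and to $stp(Y/AX)$ is orthogonal to $stp(XY/A)$. Realizations of pairwise orthogonal types over a model are independent.*

*(iii) Nonorthogonal types over an $\aleph_1$-saturated model have dependent realizations. If $r$ has weight one, $p\not\perp r$ and $q\not\perp r$, then $p\not\perp q$.*

*(iv) Assume that no tuple forks with every member of an infinite independent sequence. Then every nonalgebraic type over an $\aleph_1$-saturated model $M$ is domination equivalent to a finite product of weight one types over $M$. So a type nonorthogonal to $M$ is nonorthogonal to a weight one type over $M$.*

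**1.7 Corollary.** *Assume there is no horizontal chain. If a weight one type $r$ is nonorthogonal to $Z$ and to $Z'$, where $A\subseteq Z\cap Z'$ and $Z\downarrow_AZ'$, then $r\not\perp A$.*

**Proof.** We may enlarge $Z$ to an $\aleph_1$-saturated model. Take a weight one type $r_1\not\perp r$ over $Z$. By 1.6(iii), $r_1\not\perp Z'$. So $r_1\not\perp A$ by 1.6(i), and $r\not\perp A$ by 1.6(iii). $\square$

## 2. Splitting

In Chapters 2–5, $T$ is arboreal.

**2.1 Lemma.** *Let $P$ be an $\ell$-atomic model over an independent pair $M_1,M_2$. Every stationary type $p\not\perp P$ is nonorthogonal to $M_1$ or to $M_2$.*

**Proof.** Take a model $H$ containing $P$ and the domain of $p$. Let $(H^*;M_0^*,M_1^*,M_2^*)$ be an $\aleph_1$-saturated elementary extension of $(H;M_0,M_1,M_2)$. Independence over a model is finite satisfiability. So $M_1^*\downarrow_{M_0^*}M_2^*$, $H\downarrow_{M_i}M_i^*$ and $M_1M_2\subseteq_tM_1^*M_2^*$.

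Choose a countable $P_0\subseteq P$ with $p\not\perp P_0$. It is $\ell$-atomic over $M_1^*M_2^*$, so its type over this set is implied by a countable part. Hence $P_0$ lies in an $F^a_{\aleph_1}$-prime model over $M_1^*M_2^*$. Take a weight one type $r\not\perp p$ over that model. Then $r\not\perp M_i^*$ for some $i$, so $p\not\perp M_i^*$. By 1.6(i), $p\not\perp M_i$. $\square$

**2.2 Definition.** We write $N\le M$ if $N\prec M$ and every type over a countable subset of $N$ which is realized in $M$ is realized in $N$.

This relation is transitive. Every subset of $M$ of power $\le2^\omega$ lies in some $N\le M$ of power $\le2^\omega$.

The next lemma takes the place of the three model lemma of superstability theory ([SB]). Its use of a canonical base follows Hrushovski's proof that nonorthogonality yields internal quotients (see [Pi] Ch. 7).

**2.3 Lemma.** *Let $N\le D\prec M$.*

*(i) If $tp(M/D)\not\perp N$, then $c\downarrow_ND$ for some $c\in M-D$.*

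*(ii) If $a\in M$, $a\downarrow_ND$ and $\varphi(x,a)$ is consistent, then $\varphi(x,a)$ has a solution $c\in M$ with $ac\downarrow_ND$.*

**Proof.** In (i), choose $a\in M$ with $tp(a/D)$ nonorthogonal to a countable subset of $N$. Let $N_2$ be a countable elementary substructure of $(M;N,D)$ containing $a$ and, in (i), this subset. Put $N_1=N_2\cap D$ and $N_0=N_2\cap N$. Then $N_2\downarrow_{N_1}D$ and $N_2\downarrow_{N_0}N$.

For each countable $K$ with $N_0\prec K\prec N$, choose $P_1\prec D$ primary over $N_1K$, and then $P_2\prec M$ primary over $N_2P_1$. By 1.5(iii), $P_2\downarrow_{P_1}D$, and $P_1$ is dominated by $N_1$ over $K$. Hence
$$\text{if }X\subseteq P_2\text{ and }X\downarrow_KN_1,\text{ then }X\downarrow_ND.\tag{1}$$

In (ii), put $a_*=a$ and call a formula *large* if it is consistent.

In (i), put $a_*=\emptyset$. Take an $\aleph_1$-saturated $N^+\supseteq N_0$ with $N^+\downarrow_{N_0}M$, and a weight one type $r\not\perp tp(a/N_1)$ over $N^+$. Call a formula *large* if it lies in a stationary type nonorthogonal to $r$.

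In both cases $a_*\downarrow_{N_0}D$. Also, for $m\in M$, the largeness of $\theta(x,m)$ depends only on $tp(m/N_0)$.

*Claim. Every large $\theta$ over $Ka_*$ has a solution $c\in P_2$ such that all formulas of $tp(c/P_1a_*)$ are large.*

Only case (i) needs a proof. Take an $\aleph_1$-saturated $B\supseteq P_1N^+$ and a type $q\not\perp r$ over $B$ containing $\theta$. Moving these over $P_1N^+$, we may assume $a\downarrow_{P_1}B$. Choose $e\models r|B$ forking with $a$ over $B$, and $d\models q$ forking with $e$ over $B$. Let
$$E=Cb(stp(dB/P_1a))\subseteq acl(P_1a).$$
Then $d\downarrow_{BE}a$. If $e\downarrow_BE$, then $e$ forks with both $a$ and $d$ over $BE$, contradicting weight one. So $e$ forks over $B$ with some finite $a'\subseteq E$, and therefore $tp(a'/P_1)\not\perp r$.

The tuple $a'$ is definable over a finite Morley sequence $(d_iB_i)_{i<k}$ in $stp(dB/P_1a)$. Write $a'=g(\bar d,b)$, where $g$ is a definable function and $b\in\bigcup_iB_i$. We have $b\downarrow_{P_1}a$. So the formula $\exists\bar x(\bigwedge_i\theta(x_i)\wedge a'=g(\bar x,y))$ has a solution in $P_1$. Thus $a'\in dcl(P_1\bar c)$ for some solutions $c_i\in P_2$ of $\theta$. By 1.6(ii), some $stp(c_i/P_1c_{<i})$ is nonorthogonal to $r$. This $c_i$ proves the claim.

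Start with $K_0=N_0$, and let $\theta_0$ be $x=x$ in (i) and $\varphi(x,a)$ in (ii). Given $K_n$ and a large $\theta_n$ over $K_na_*$, take $c$ from the claim. If $a_*c\downarrow_{K_n}N_1$, we are done by (1). In case (i), $c\notin P_1$ because algebraic formulas are not large, and so $c\notin D$.

Otherwise $c$ satisfies a formula $\psi(x,b)$ which forks over $K_na_*$, where $b\in N_1$ and $\psi$ is over $K_na_*$. Since $N\le D$, some $b_n\in N$ realizes $tp(b/K_n)$. Since $a_*\downarrow_{N_0}D$ and $b\downarrow_{N_0}K_n$, the tuple $b_n$ realizes $tp(b/K_na_*)$, and $b_n\downarrow_{N_0}K_na_*$. So $\theta_{n+1}=\theta_n\wedge\psi(x,b_n)$ is large. Choose $K_{n+1}\supseteq K_nb_n$.

If this never stops, a common solution of the $\theta_n$ forms a horizontal chain with the sets $K_na_*$ and the tuples $b_n$. $\square$

**2.4 Corollary.** *If $N_0\prec N_1\prec N_2$ and $N_2$ is dominated by $N_1$ over $N_0$, then $tp(N_2/N_1)\perp N_0$.*

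**Proof.** Take an $\aleph_1$-saturated $N\supseteq N_0$ with $N\downarrow_{N_0}N_2$, and an $\ell$-atomic model $D$ over $NN_1$. As $NN_1\subseteq_tNN_2$, there is an $\ell$-atomic model $M\supseteq D$ over $NN_2$. Also $N\le D$ and $D\downarrow_{N_1}N_2$.

If the conclusion fails, Lemma 2.3(i) gives $c\in M-D$ with $c\downarrow_ND$. Then $Nc\downarrow_{N_0}N_1$, so $Nc\downarrow_{N_0}N_2$. By 1.5(iii), $c\downarrow_NM$, which is absurd. $\square$

## 3. Primary models

Our aim in this chapter is to get primary models over independent pairs of any size. As in [Sh] XII §5 and [Ha], we pass through countable systems of higher dimension.

**3.1 Definition.** A set $B$ is *good* if there is a primary model $P$ over $B$ such that every stationary type nonorthogonal to $P$ is nonorthogonal to some model contained in $B$.

By Lemma 2.1, the union of a countable independent pair is good.

**3.2 Lemma.** *Let $B$ be good. Then every $\ell$-atomic model $Q$ over $B$ witnesses this, and no proper elementary submodel of $Q$ contains $B$. In particular, $\ell$-isolated types over $B$ are isolated.*

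**Proof.** Let $B\subseteq Q'\prec Q$, and embed a witness $P$ into $Q'$ over $B$. For each model $N\subseteq B$, the model $Q$ is dominated by $B$, hence by $P$, over $N$. So $tp(Q/P)\perp N$ by Corollary 2.4. By the choice of $P$, this forces $Q=P$. $\square$

**3.3 Lemma.** *Let $B$ be good, let $Q$ be an $\ell$-atomic model over $B$, and let $B\subseteq B_0\subseteq B_1\subseteq\cdots\subseteq Q$. Then no tuple $c$ forks with $B_{n+1}$ over $B_n$ for all $n$.*

**Proof.** Suppose $c$ does, and put $X=c\cup\bigcup_nB_n$. We choose increasing sets $A_n\supseteq B_n$ with $A_n\downarrow_{B_n}X$, starting with $A_0=B_0$.

Given $A_n$, pick $e\in Cb(stp(c/B_{n+1}))-acl(B_n)$. The type $stp(e/B_n)$ is nonorthogonal to $Q$, hence to $B$. Take an $\aleph_1$-saturated model $A^+\supseteq A_n$ with $A^+\downarrow_{A_n}X$. There is $b_n$ with $b_n\downarrow_BA^+$ which forks with $e$ over $A^+$. We may assume $b_n\downarrow_{A^+e}X$, and then $A^+b_n\downarrow_{B_{n+1}}X$.

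Let $(c_i)_{i<\omega}$ be a Morley sequence in $stp(c/B_{n+1})$, independent from $XA^+b_n$ over $B_{n+1}$. Since $e$ is definable over it, there is a least $j$ such that $b_n$ forks with $c_{\le j}$ over $A^+$. Put $A'_n=A^+c_{<j}$. Then $b_n\downarrow_BA_n'$. The tuples $c$ and $c_j$ have the same type over $A_n'b_n$, so $c$ forks with $b_n$ over $A_n'$. Put $A_{n+1}=A'_nb_nB_{n+1}$.

Now $c$, the $A'_n$ and the $b_n$ form a horizontal chain. $\square$

**3.4 Definition.** A *$k$-system* is a structure $\mathcal M=(M;M_0,M_1,M_2,D_1,\dots,D_k)$ such that

(i) $M\models T$, and $M_1,M_2$ is an independent pair over $M_0$ inside $M$;

(ii) each $D_i$ is an elementary substructure of $(M;M_0,M_1,M_2,D_1,\dots,D_{i-1})$.

Its *base* is $M_1\cup M_2\cup D_1\cup\dots\cup D_k$.

Being a $k$-system is preserved by elementary equivalence.

**3.5 Lemma.** *The base of a countable $k$-system is good.*

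**Proof.** We use induction on $k$, the case $k=0$ being known. Let $D=D_k$, let $\mathcal M^-$ be the reduct without $D$, and let $E$ be the base of $\mathcal M^-$. Put $E_0=E\cap D$. By elementarity, $E_0\subseteq_tE$ and $E\downarrow_{E_0}D$. By induction $E$ and $E_0$ are good. Take $D'\prec D$ primary over $E_0$. It is atomic over $E$.

*Claim. The isolated types over $ED'$ are dense.*

Every consistent formula over $ED'$ is implied by a consistent formula $\varphi(x)$ over $Ed$, for some finite $d\in D'$, such that
$$c\downarrow_{Ed}D'\quad\text{for every solution }c\text{ of }\varphi.\tag{2}$$
Otherwise we could strengthen it $\omega$ times by forking formulas, contradicting Lemma 3.3. Fix such a $\varphi$ and an $\ell$-isolated $p\in S(ED')$ containing it. We show that $p$ is isolated.

There are a countable $\mathcal M^*\succ\mathcal M$ and an elementary embedding $j:\mathcal M^-\to(\mathcal M^*)^-$ which fixes $D$ pointwise and has image inside $D^*$. Indeed, if $\mathcal M^*$ is $\aleph_1$-saturated, then $D^*$ is an $\aleph_1$-saturated elementary extension of the substructure $D$ of $\mathcal M^-$. So $j$ exists, and we may then shrink $\mathcal M^*$. The base $E^*$ of $(\mathcal M^*)^-$ is good by induction. Since $E\subseteq_tE^*$, the model $D'$ is atomic over $E^*$.

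Let $c\models p$ and $c_1\models j(p)$. By elementarity, $j(E)D'\subseteq_tE^*D'$. So $tp(c_1/E^*D')$ is $\ell$-isolated by formulas of $j(p)$. Moreover,
$$ED'\subseteq_tE^*D'c_1.\tag{3}$$
To see this, let $\chi(e^*,c_1)$ hold, where $\chi$ is over $ED'$ and $e^*\in E^*$. Some $\psi(y,e_1)\in j(p)$ implies $\chi(e^*,y)$. Here $\psi$ is over $D'$ and $e_1\in j(E)\subseteq E^*\cap D^*$. As $\mathcal M\prec\mathcal M^*$, there are $e\in E$ and $e_0\in E_0$ such that $\psi(y,e_0)$ is consistent and implies $\chi(e,y)$. It has a solution in $D'$, which proves (3).

By (3) and transitivity, $tp(cc_1d/E^*)$ is $\ell$-isolated. So it is isolated by Lemma 3.2, and hence $tp(c/E^*dc_1)$ is isolated. By (3), $p$ implies this last type. Therefore a single $\varphi'\in p$ implies both it and $\varphi$.

Let $c'$ satisfy $\varphi'$. The sequences $(c,E)$ and $(c_1,j(E))$ have the same type over the model $D'$, so they have the same strong type over $E_0d$. Since $c'$ and $c$ are conjugate over $E^*dc_1$, the sequence $(c',E)$ has this strong type too. By (2), both $(c,E)$ and $(c',E)$ are independent from $D'$ over $E_0d$. So they have the same type over $D'$, that is, $c'\models p$. This proves the claim.

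Let $Q$ be primary over the countable set $ED'$. It is $\ell$-atomic over $E$, so it witnesses that $E$ is good. Since $E\downarrow_{D'}D$, the model $Q$ is constructible over $ED$ and $Q\downarrow_{D'}D$. A primary model over the pair $Q,D$ is thus primary over $ED$. By Lemma 2.1 it witnesses that $ED$ is good. $\square$

**3.6 Theorem.** *There is a primary model over every independent pair.*

**Proof.** We prove the following for all $k$ at once, by induction on $|M|$: if the universe $M$ of a $k$-system is $\ell$-atomic over $M_1M_2$, then $M$ is primary over the base $B$. The case $k=0$ gives the theorem.

If $M$ is countable, Lemma 3.5 gives $P\prec M$ primary over $B$. By Lemma 3.2 for $M_1M_2$, we have $P=M$.

Otherwise write the system as the union of a continuous chain of smaller elementary substructures $N_i$. By elementarity, each $N_i$ is $\ell$-atomic over $N_i\cap(M_1\cup M_2)$. By induction, $N_0$ is primary over $B\cap N_0\subseteq_tB$. Also $(N_{i+1},N_i)$ is a $(k+1)$-system, so $N_{i+1}$ is primary over
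$$(B\cap N_{i+1})\cup N_i\subseteq_tB\cup N_i.$$
By 1.5(ii) these constructions concatenate to a construction of $M$ over $B$. $\square$

**3.7 Corollary.** *If $N\le D\prec M$ and $tp(M/D)\not\perp N$, there is a model $C$ with $N\subsetneq C\prec M$ and $C\downarrow_ND$.*

**Proof.** Take $c$ from Lemma 2.3(i). Apply Lemma 2.3(ii) $\omega$ times, adding elements of $N$ on the way. This gives a countable $K\prec M$ containing $c$ such that $K\downarrow_ND$, and $K\downarrow_{K_0}N$ for some model $K_0\subseteq K\cap N$. Let $C\prec M$ be primary over $KN$, and use 1.5(iii). $\square$

## 4. Decomposition

In Chapters 4 and 5, index trees $J$ have a root and unique limits, and each node has countably many predecessors. Subtrees are nonempty and downward closed.

Let $(C_s)_{s\in J}$ be models increasing along $J$. For $K\subseteq J$ put $C_K=\bigcup_{s\in K}C_s$, and define $C_{<s}$ and $C_{\ge s}$ likewise. The tree of models is *independent* if for every $s$ other than the root,
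$$C_{\ge s}\downarrow_{C_{<s}}C_{\{u\,:\,u\not\ge s\}}.$$
By the usual forking calculus, it is equivalent to require that, in some well-ordering extending $J$, each $C_s$ be independent from the earlier models over $C_{<s}$. Independence implies $C_K\downarrow_{C_{K\cap K'}}C_{K'}$ for all subtrees $K,K'$.

**4.1 Lemma.** *Let $(C_s)_{s\in J}$ be independent.*

*(i) $C_K\subseteq_tC_J$ for every subtree $K$.*

*(ii) Let $K,K'$ be subtrees whose intersection is a chain, and let $Q,Q'$ be primary over $C_K,C_{K'}$. Then $Q,Q'$ is an independent pair over $C_{K\cap K'}$, and a primary model over $QQ'$ is primary over $QC_{K'}$.*

*(iii) Let $(K_\gamma)$ and $(P_\gamma)$ be continuous increasing sequences of subtrees and of models. Assume $P_0$ is primary over $C_{K_0}$ and each $P_{\gamma+1}$ is primary over $P_\gamma C_{K_{\gamma+1}}$. Then each $P_\gamma$ is primary over $C_{K_\gamma}$ and over $P_0C_{K_\gamma}$.*

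**Proof.** (i) Let $s$ be minimal outside $K$. By finite satisfiability, the part of a solution lying in $C_{\ge s}$ can be moved into $C_{<s}$. Repeat this finitely many times.

(ii) Independence follows from two applications of 1.5(iii). It gives $C_{K'}\subseteq_tQC_{K'}$, so $Q'$ is constructible over $QC_{K'}$.

(iii) Use induction on $\gamma$. For $\beta<\gamma$, (i) and 1.5(ii) give $P_\beta C_{K_{\beta+1}}\subseteq_tP_\beta C_{K_\gamma}$. So the constructions concatenate. $\square$

By Theorem 3.6 we can therefore add nodes one at a time. So primary models over $C_J$ exist. Moreover, if $Q$ is primary over $C_K$ and $QC_J\subseteq M$, then some $P\prec M$ is primary both over $C_J$ and over $QC_J$.

**4.2 Lemma.** *Let $P$ be primary over an independent tree, and let $p\in S(P)$ be nonalgebraic. Then $p\not\perp C_b$ for some countable downward closed chain $b$.*

**Proof.** It is enough to find any downward closed chain, since every type is based on a countable set. Suppose there is none, and take a weight one type $r\not\perp p$. By 1.6(iii), $r\perp C_b$ for all chains $b$.

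Say that a node $s$ *carries* $r$ if $r$ is nonorthogonal to some primary model over $C_{\ge s}$. By Lemma 4.1(ii) and Corollary 1.7, two incomparable nodes cannot both carry $r$. The root carries $r$. So the downward closure $b$ of the set of such nodes is a nonempty chain.

List the minimal nodes outside $b$ as $s_\gamma$, and let $Z_\gamma$ be primary over $C_{\ge s_\gamma}$. Put $P_0=C_b$, let $P_{\gamma+1}$ be primary over the pair $P_\gamma,Z_\gamma$, and take unions at limits. By Lemma 4.1 the last model is primary over $C_J$. By uniqueness we may assume that it is $P$. Note that $r\perp Z_\gamma$ and $Z_\gamma\downarrow_{P_0}P_\gamma$.

We show by induction that $r\perp P_\gamma$, which is a contradiction. Successor steps follow from Lemma 2.1. At a limit $\delta$, it is enough to show that each $tp(c/P_\delta)$ is based on an earlier $P_\gamma$. If not, $c$ forks with $P_{\gamma+1}$ over $P_\gamma$ for infinitely many $\gamma$. By domination it then forks with $Z_\gamma$ over $P_\gamma$, and we have a horizontal chain. $\square$

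**4.3 Definition.** (i) A *decomposition of $P$ inside $M$* is an independent tree $(C_s)_{s\in J}$ such that $P\prec M$ is primary over $C_J$ and $C_s\le M$ for all $s$.

(ii) The tree $J^+$ is obtained by adding *new* nodes to $J$. We add one immediate successor $u^+$ of each $u\in J$, and one top node above each countable downward closed chain with no upper bound in $J$.

(iii) Given a decomposition of $P$ inside $M$ and a new node $s$, a model $C$ is *$s$-admissible* if

(a) $C_{<s}\subseteq C\prec M$ and $C\downarrow_{C_{<s}}P$;

(b) $tp(C/C_{<s})\perp C_u$ for every $u<s$ which is not an immediate predecessor of $s$.

The model $C_{<s}$ is $s$-admissible, and maximal $s$-admissible models exist by Zorn's lemma. The point of the next theorem is that they can be chosen separately for different nodes.

**4.4 Theorem.** *Let $(C_s)_{s\in J}$ be a decomposition of $P$ inside $M$. For each new node $s$, let $C_s$ be any maximal $s$-admissible model. Then $(C_s)_{s\in J^+}$ is a decomposition of $M$ inside $M$, and $M$ is primary over $PC_{J^+}$.*

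**Proof.** Let $s\ne s'$ be new. As $J^+$ has unique limits, they have a largest common predecessor $u$. It is not the immediate predecessor of both; say it is not that of $s$. Since $C_{<s}\downarrow_{C_u}C_{<s'}$, condition (b) and 1.6(i) give $tp(C_s/C_{<s})\perp C_{<s'}$. So the types $tp(C_s/P)$, for $s$ new, are pairwise orthogonal. Hence the enlarged tree is independent. Take $P^+\prec M$ primary over $C_{J^+}$ and over $PC_{J^+}$.

Next we show that $C_s\le P^+$ for each new $s$. Let $X\subseteq C_s$ be countable and $c\in P^+$. Let $\varphi(x,a,d_1,\dots,d_n)$ isolate $tp(c/C_{J^+})$. Here $a\in C_s$ and $d_i\in C_{\ge k_i}$, where the $k_i$ are distinct minimal nodes outside $\{u:u\le s\}$. By unique limits, $k_i$ has an immediate predecessor $u_i<s$, and $C_{u_i}\le M$.

Let $Z$ consist of $X$, $a$ and the $d_j$ with $j\ne i$. Then $Z\downarrow_{C_{u_i}}d_i$, so $Z\downarrow_NC_{u_i}d_i$ for some countable $N\prec C_{u_i}$. A realization of $tp(d_i/N)$ in $C_{u_i}$ therefore realizes $tp(d_i/Z)$. Replace the $d_i$ in this way, one after another. We obtain a consistent formula over $C_s$ which implies $tp(c/X)$. So $C_s\le P^+$.

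It remains to show that $P^+=M$. Suppose not. Every countable chain of $J^+$ has an upper bound. So by Lemma 4.2 there is a minimal node $v$ with $tp(M/P^+)\not\perp C_v$. Let $s=v$ if $v$ is new, and $s=v^+$ otherwise. Corollary 3.7 gives a model $C$ with $C_s\subsetneq C\prec M$ and $C\downarrow_{C_s}P^+$.

Clearly $C$ satisfies (a). If $u$ is as in (b), then $u<v$, so $tp(C/C_s)\perp C_u$ by the minimality of $v$. By 1.6(ii), $tp(C/C_{<s})\perp C_u$. Thus $C$ is $s$-admissible, contradicting the maximality of $C_s$. $\square$

**Proof of Theorem 1.2.** Start with a root model $P\le M$ of power $\le2^\omega$. Suppose we have a decomposition of $P\ne M$ inside $M$ whose models have power $\le2^\omega$. In Theorem 4.4, some new node $s$ has $C_s\ne C_{<s}$. Choose $C\le C_s$ of power $\le2^\omega$ with $C_{<s}\subsetneq C$. Then $C\le M$.

Add only the node $s$, with the model $C$, and replace $P$ by a primary model over $PC$ inside $M$. Take unions at limits. By Lemma 4.1 we have a decomposition at every stage, and eventually $P=M$. $\square$

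## 5. Isomorphism

In this chapter we prove Theorem 1.1(i). We only assume $\mu=\mu^{<\mu}>\omega$ and $\lambda=\mu^+$. Let $M,M'$ have power $\lambda$, and let $\sigma$ be a winning strategy of $\exists$ in $G^\lambda_{\mu\times\omega_1}(M,M')$.

For a large regular $\chi$, choose a continuous chain $(H_\alpha)_{\alpha<\lambda}$ of elementary submodels of $H(\chi)$ of power $\mu$ such that

(a) $M,M',\sigma\in H_0$, $\mu+1\subseteq H_0$, $H_\alpha\in H_{\alpha+1}$ and $M\cup M'\subseteq\bigcup_\alpha H_\alpha$;

(b) $H_0$ and all $H_{\alpha+1}$ are closed under sequences of length $<\mu$.

Put $M_\alpha=M\cap H_\alpha$ and $M'_\alpha=M'\cap H_\alpha$. Since $2^\omega\le\mu$, we have $M_\alpha\le M$ and $M_\alpha'\le M'$ whenever $\alpha$ is not a limit.

Let $J_\alpha$ consist of $\emptyset$ and the countable closed sets of ordinals with a maximum $<\alpha$, ordered by end extension. Then $J_{\alpha+1}=J_\alpha^+$, and the new nodes are those with maximum $\alpha$.

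**5.1 Lemma.** *There are isomorphisms $f_s$, $s\in J_\lambda$, increasing along the tree, such that $f_\emptyset:M_0\to M_0'$ and, if $\max s=\alpha$, then $f_s:M_{\alpha+1}\to M'_{\alpha+1}$ maps $M_\alpha$ onto $M'_\alpha$.*

**Proof.** A *position* is a proper initial segment of a play in which $\exists$ follows $\sigma$ and $\forall$ uses the ordinals $0,1,2,\dots$ in order. It is *exact at $\alpha$* if its partial isomorphism has domain $M_\alpha$ and range $M_\alpha'$.

We first show that every position $q\in H_\alpha$ extends, by at most $\mu$ rounds, to a position which is exact at $\alpha$.

If $\alpha$ is not a limit, let $\forall$ play the elements of $M_\alpha$ and $M'_\alpha$ one at a time, in order type $\mu$. By (b), all intermediate positions are in $H_\alpha$, and so are all the answers.

If $\alpha$ is a limit, take an increasing cofinal sequence $(\alpha_i)_{i<cf(\alpha)}$ with $q\in H_{\alpha_0}$. At step $i$ let $\forall$ play $M_{\alpha_i}$ and $M'_{\alpha_i}$, using enumerations from $H_{\alpha_i+1}$. By (b), the resulting position is in $H_{\alpha_i+1}$. Again all answers lie in $H_\alpha$.

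In both cases, by elementarity, an exact extension can be found in $H_{\alpha+1}$.

Now we choose positions $q_s$ increasing along the tree. Let $q_\emptyset\in H_1$ be exact at $0$. If $\max s=\alpha$, then $q_s$ will be in $H_{\alpha+2}$ and exact at $\alpha+1$.

Given the $q_u$ for $u<s$, there is a position in $H_{\alpha+1}$ which extends them and is exact at $\alpha$. If $s$ is at a limit level, their union works. If $s$ has an immediate predecessor $u$, then either $q_u$ itself works, or $q_u\in H_\alpha$ and we extend it. Extend once more to get $q_s$. All lengths stay below $\mu\cdot\omega_1$. Let $f_s$ be the map of $q_s$. $\square$

**5.2 Theorem.** $M\cong M'$.

**Proof.** We build decompositions $(C_s)_{s\in J_\alpha}$ of $M_\alpha$ inside $M$ such that the models $C'_s=f_s(C_s)$ form a decomposition of $M'_\alpha$ inside $M'$. Put $C_\emptyset=M_0$.

At stage $\alpha$, choose for each new $s$ a maximal $s$-admissible $C_s$, taking $M_\alpha$ and $M_{\alpha+1}$ in the roles of $P$ and $M$. This condition refers only to $M_\alpha$, $M_{\alpha+1}$ and the $C_u$ with $u<s$. The map $f_s$ carries all of these to their counterparts. So $C'_s$ is maximal $s$-admissible as well, and Theorem 4.4 applies on both sides. Limit stages are covered by Lemma 4.1(iii).

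In the end $M$ and $M'$ are primary over the two trees. The maps $f_s\restriction C_s$ increase along $J_\lambda$, and both trees are independent. By stationarity, their union is an elementary map. By 1.5(iv) it extends to an isomorphism. $\square$

## 6. Construction

From now on $T$ is not arboreal, and $\mu,\lambda$ are as in Theorem 1.1.

Theorem 1.1 of [HS3] gives the conclusion of our 1.1(ii) for a stable $T$ with dop under the following hypotheses: $\kappa\ge\omega_1$ is regular, $\kappa=\lambda(T)+\kappa^{<\kappa(T)}$, $\lambda=\lambda^{<\lambda}>\kappa^+$, and $\xi^\kappa<\lambda$ for all $\xi<\lambda$. They hold with $\kappa=(2^\omega)^+$. So three cases are left.

1. $T$ is unstable.
2. $T$ is stable and has a horizontal chain.
3. $T$ is stable and has no horizontal chain, but some countable independent pair has no primary model over it.

Case 1 is in [HT]; we include it since it takes only a few lines. In each case we attach a model $M(I)$ to an ordered tree $I$. The trees are a variant of those in [HT].

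Partition $\mathbb Q$ into dense sets $Q_0,Q_1,Q_*$. A *restart* of $f\in\mathbb Q^{<\lambda}$ is a position where $f$ takes a value in $Q_*$. If $f$ has finitely many restarts, its *run* $r(f)\in2^{<\lambda}$ records which of $Q_0,Q_1$ contains each value after the last restart (each value, if there is no restart). For a downward closed $U\subseteq2^{<\lambda}$, let
$$I(U)=\{f: f\text{ has finitely many restarts, and }r(f\restriction(i+1))\in U\text{ for all }i<\mathrm{len}(f)\}.$$
It is a tree under extension. We also order it lexicographically, with each sequence below its extensions. This linear order is dense, because a value from $Q_*$ can always be appended.

Fix a $\lambda^+,\lambda$-tree $t$. Let $t^*$ be the tree of sequences $(x_i,\gamma_i)_{i<\beta}$, $\beta<\lambda$, such that the $x_i\in t$ are weakly increasing, $i<\gamma_i<\lambda$, and $x_i=x_j$ implies $\gamma_i=\gamma_j$. Along a $\lambda$-branch of $t^*$, the $x_i$ and hence the $\gamma_i$ would be eventually constant. So there is no such branch.

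Since $|t\times\lambda|=2^\mu$, we can code the pairs $(x,\gamma)$ by distinct binary sequences of length $\mu$. Members of $t^*$ are coded by concatenation. Let $U$ be the set of initial segments of these codes. It has members of every length $<\lambda$, and no $\lambda$-branch. Put
$$I_0=I(2^{<\lambda}),\qquad I_1=I(U).$$
Both have power $\lambda$, and $I_0$ does not depend on $t$.

**Case 1.** Let $M(I)$ be an Ehrenfeucht–Mostowski model over the linear order $I$, with a formula ordering the skeleton.

**Case 2.** Take a horizontal chain $c,A_n,b_n$ with the $A_n$ algebraically closed. Since $cA_n$ forks with $b_n$ over $A_0$, there are $d_n\in A_n$ and formulas $\varphi_n$ such that $\varphi_n(c,d_n,b_n)$ holds and $\varphi_n(x,y,b_n)$ divides over $A_0$. We absorb the parameters from $A_0$ into $b_n$. Let $b_n(i)$, for $n,i<\omega$, be realizations of $tp(b_n/A_0)$, all independent over $A_0$. For some numbers $k_n$,
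$$\{\varphi_n(x,y,b_n(i))\}_i\text{ is }k_n\text{-inconsistent.}\tag{4}$$

For $\nu\in\omega^n$ we choose elementary maps $g_\nu$ on $A_n$, over $A_0$ and increasing with $\nu$, such that
$$g_{\nu^\frown i}(b_n)=b_n(i)\quad\text{and}\quad g_\nu(A_n)\downarrow_{A_0}\{b_m(i):m\ge n,\ i<\omega\}.$$
This is possible because $b_n\downarrow_{A_0}A_n$. Indeed, $g_\nu\cup\{(b_n,b_n(i))\}$ is elementary by stationarity, and we extend it to $A_{n+1}$ independently from the $b_m(j)$ with $m>n$.

Put $d_n(\nu)=g_\nu(d_n)$. For $\nu\in\omega^{m+1}$ we can then choose $c_m(\nu)$ with
$$\models\varphi_n\big(c_m(\nu),\,d_n(\nu\restriction n),\,b_n(\nu(n))\big)\quad\text{for all }n\le m.\tag{5}$$
Regard $b_n,d_n,c_m$ as functions on a model, add Skolem functions, and apply Ramsey's theorem. We obtain Ehrenfeucht–Mostowski models $EM(I)$ in which (4) holds for $i\in I$, and (5) holds for increasing $\nu$.

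Fix a nonprincipal ultrafilter on $\omega$. For each sequence $\eta\in I^\omega$ which is strictly increasing *in the tree order*, let $c_\eta$ be the class of $(c_m(\eta\restriction(m+1)))_{m<\omega}$ in the ultrapower of $EM(I)$. Let $M(I)$ be the Skolem hull of $EM(I)$ and all the $c_\eta$, reduced to the language of $T$. By Łoś's theorem,
$$M(I)\models\varphi_n\big(c_\eta,\,d_n(\eta\restriction n),\,b_n(\eta(n))\big)\quad\text{for all }n.\tag{6}$$

**Case 3.** We code the linear order by omitting a type. For superstable theories this is done in [Sh] XII §4.

**6.1 Lemma.** *There are a countable independent pair $B,C$ over a model $A$ and an $\ell$-isolated nonisolated $p\in S(BC)$ with the following property. If $Q\supseteq BC$ and $V\supseteq A$ are countable models with $Q\downarrow_AV$, then every $\ell$-isolated extension of $p$ to $QV$ is isolated.*

**Proof.** Over the given pair the isolated types are not dense, so some $\ell$-isolated type $p_0$ is not isolated. If the property fails for $p_0$, we get an $\ell$-isolated nonisolated $p_1\supseteq p_0$ over a new pair $Q_0,V_0$ with the same base $A$. A realization of $p_1$ is not in $Q_0$. So by domination it forks with $V_0$ over $Q_0$. If we could continue $\omega$ times, a realization of $\bigcup_np_n$ would give a horizontal chain. $\square$

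Let $N\supseteq A$ be a countable model containing an infinite $A$-independent sequence of copies of $B$, and one of copies of $C$. Given a linear order $I$, take copies $B_i$ of $B$ and $C_i$ of $C$ over $A$, for $i\in I$, such that these and $N$ are independent over $A$. Let $p_{ij}$ be the copy of $p$ over $B_iC_j$. Put $W=I\times2$, $V_{(i,0)}=B_i$ and $V_{(i,1)}=C_i$.

Let $K(\emptyset)=N$. By induction on the size of a finite nonempty $w\subseteq W$, we choose a countable $\ell$-atomic model $K(w)$ over
$$\partial w=\bigcup_{v\in w}V_v\cup\bigcup_{w'\subsetneq w}K(w').$$
For infinite $S\subseteq W$, let $K(S)$ be the union of the $K(w)$ with $w\subseteq S$ finite. The next lemma holds however the choices are made; compare [Sh] XII §2.

**6.2 Lemma.** *(i) Let $\mathcal S$ be a family of finite sets which is closed under subsets and contains all proper subsets of $w\neq\emptyset$, but not $w$. Then $\partial w\subseteq_t\bigcup_{v\in W}V_v\cup\bigcup_{w'\in\mathcal S}K(w')$.*

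*(ii) If $v\notin S$, then $V_v\downarrow_AK(S)$, and $K(S\cup\{v\})$ is $\ell$-atomic over $K(S)V_v$.*

*(iii) If $v\ne v'$, then $V_vV_{v'}\subseteq_tK(\{v\})K(\{v'\})$.*

**Proof.** We prove the following by induction on the size of a finite nonempty family $\mathcal S$ closed under subsets.

$(*)$ Let $v\in W$, and suppose a formula $\chi$ holds of tuples $a_w\in K(w)$, $w\in\mathcal S$, and finitely many tuples $b_u\in V_u$. Then it still holds after suitably replacing $b_v$ by a tuple from $A$, and each $a_w$ with $v\in w$ by a tuple from $K(w-\{v\})$.

Applying $(*)$ successively to the relevant $v\notin w$ gives (i) for the same $\mathcal S$.

For $\mathcal S=\{\emptyset\}$, $(*)$ is finite satisfiability. Otherwise let $w$ be maximal in $\mathcal S$, and let $z$ list the given tuples other than $a_w$. By (i) for $\mathcal S-\{w\}$, some $\theta(x,e)\in tp(a_w/\partial w)$ implies $\chi(x,z)$. Apply the induction hypothesis to
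$$\exists x\,\theta(x,e)\wedge\forall x\,(\theta(x,e)\to\chi(x,z)).$$
If $v\notin w$, then $e$ is unchanged and we keep $a_w$. If $v\in w$, the new $e$ lies in $K(w-\{v\})$ and we solve $\theta$ there. This proves $(*)$ and (i).

The independence in (ii) follows from $(*)$. For the rest of (ii), add the models $K(w\cup\{v\})$, $w\subseteq S$, in order of size, and use (i) and transitivity.

For (iii), let $\chi(k,k')$ hold, where $\chi$ is over $V_vV_{v'}$, $k\in K(\{v\})$ and $k'\in K(\{v'\})$. By (i), some $\theta'(y)\in tp(k'/NV_{v'})$ implies $\chi(k,y)$. Again by (i), some $\theta(x)\in tp(k/NV_v)$ implies $\forall y(\theta'(y)\to\chi(x,y))$. Since $N\downarrow_AV_vV_{v'}$, we can move the parameters from $N$ into $A$, keeping this implication and the consistency of $\theta$ and $\theta'$. Then solve them in $V_v$ and $V_{v'}$. $\square$

Let $w=\{(i,0),(j,1)\}$. By (iii) and 1.5(ii), $p_{ij}$ has a unique extension to $\partial w$, which is $\ell$-isolated and not isolated. So we can choose $K(w)$ to realize $p_{ij}$ if $i<j$, and to omit it otherwise.

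We make the choices uniform by Morley's method. Carry out the construction over the ordinal $\beth_{(2^\omega)^+}$ and enumerate each $K(w)$ in type $\omega$. Colour a finite increasing tuple $u$ by the type over $N$ of the enumerated family of all $V_v$ and $K(w)$ with $v\in u\times2$ and $w\subseteq u\times2$. There are at most $2^\omega$ colours.

By the Erdős–Rado theorem and compactness, there are colours $q_n$, each of which occurs, such that every linear order $I$ carries a family in which all increasing $n$-tuples have colour $q_n$. Our requirements concern finitely many indices at a time, so this family satisfies them too.

Write $K[X]=K(X\times2)$ and put $M(I)=K[I]$. Order preserving maps now induce elementary maps between the models $K[X]$.

**6.3 Lemma.** *$M(I)$ realizes $p_{ij}$ iff $i<j$.*

**Proof.** Let $S\supseteq\{(i,0),(j,1)\}$ be finite and $v\notin S$. It is enough to show that if $c\in K(S\cup\{v\})$ realizes $p_{ij}$, then $K(S)$ realizes $p_{ij}$.

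By Lemmas 6.2(ii) and 6.1, $tp(c/K(S)V_v)$ is isolated by some $\psi(x,e,b)$, with $e\in K(S)$ and $b\in V_v$. The model $N$ contains an infinite $A$-independent sequence of realizations of $tp(b/A)$, and $N\downarrow_AB_iC_j$. As there is no horizontal chain, one member $b'$ satisfies $b'\downarrow_AeB_iC_j$. So $b'$ and $b$ have the same type over $eB_iC_j$. Thus $\psi(x,e,b')$ is a consistent formula over $K(S)$ which implies $p_{ij}$. $\square$

In all three cases $M(I_0)$ and $M(I_1)$ have power $\lambda$, and $M(I_0)$ does not depend on $t$. The next two chapters show that they are equivalent and nonisomorphic.

## 7. Equivalence

Let $I_j|\beta$ be the set of members of $I_j$ of length $\le\beta$.

**7.1 Lemma.** *For each $\rho\in U$, of length $\beta$ say, there is a bijection $\pi_\rho:I_0|\beta\to I_1|\beta$ preserving length and both orders. If $\rho\subseteq\rho'$, then $\pi_\rho\subseteq\pi_{\rho'}$.*

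**Proof.** For $g\in I_1$, the set of values which can be appended to $g$ is
$$L(g)=Q_*\cup\bigcup\{Q_k:r(g)^\frown k\in U\}.$$
Let $\mathrm{len}(g)<\beta$. Call $g$ *safe* if $r(g)$ is an initial segment of $\rho$. We choose an order isomorphism $h_g:\mathbb Q\to L(g)$ as follows.

(a) If $g$ is safe, let $k=\rho(\mathrm{len}(r(g)))$. Then $h_g$ maps $Q_0\cup Q_1$ onto $Q_k$.

(b) If $g$ is not safe, $h_g$ maps $Q_*$ into $Q_*$.

Such maps exist by back and forth. Only finitely many situations arise, and we fix one map for each in advance. If $\pi_\rho(f)=g$, put $\pi_\rho(f^\frown q)=g^\frown h_g(q)$. At limits take unions.

We only have to check the limit levels. So let $f$ and $g$ have limit length, and suppose their proper initial segments correspond. We show that $f$ has finitely many restarts iff $g$ has.

Suppose $g$ has no restarts after some position. By (b), a later restart of $f$ can occur only where $g$ is safe. By (a) it makes $g$ unsafe, and $g$ then stays unsafe. So $f$ has at most one more restart.

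Suppose $f$ has no restarts after some position. A later restart of $g$ makes $g$ safe. By (a), $g$ then stays safe and has no further restart. $\square$

**7.2 Theorem.** $M(I_0)\equiv^\lambda_tM(I_1)$.

**Proof.** In each case $M(I_j)$ is the increasing union of the $M(I_j|\beta)$, and $\pi_\rho$ induces an elementary map from $M(I_0|\beta)$ onto $M(I_1|\beta)$. In Case 2 this uses Łoś's theorem and the fact that $\omega$-chains are bounded in length. These maps increase with $\rho$.

Player $\exists$ keeps a sequence $s\in t^*$ involving only nodes of $t$ already played. Suppose $\forall$ plays $x\in t$ and a set $X$. She takes $\gamma>\mathrm{len}(s)$ with $X\subseteq M(I_j|\gamma)$ for the relevant $j$, and extends $s$ to length $\gamma$ by repeating $(x,\gamma)$. She answers by the map induced by $\pi_\rho$, where $\rho$ is the code of the new $s$. At limit rounds she takes the union of her sequences, which is again in $t^*$. $\square$

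## 8. Nonisomorphism

Assume for a contradiction that $F:M(I_0)\to M(I_1)$ is an isomorphism. Fix a sequence $(x_\alpha)_{\alpha<\lambda}$ in $I_0$ which is increasing in the tree order.

Call two subsets of $I_1$ *apart* if no element of one is comparable in the tree order with an element of the other. Part (iii) below is the ultrafilter argument familiar from the specialization of Aronszajn trees.

**8.1 Lemma.** *(i) $I_1$ has no $\lambda$-branch, and its linear order has no strictly monotone $\lambda$-sequence.*

*(ii) Let $w_\alpha$, $\alpha<\lambda$, be pairwise disjoint $n$-tuples from $I_1$. There are $X,Y\subseteq\lambda$ of power $\lambda$ such that $w_\alpha w_\beta$ has the same type in the linear order, without quantifiers, for all $\alpha\in X$ and $\beta\in Y$.*

*(iii) For each $n<\omega$, let $(m_{n,\alpha})_{\alpha\in X_n}$ be pairwise disjoint finite subsets of $I_1$, where $|X_n|=\lambda$. Then all but fewer than $\lambda$ many $\alpha\in X_0$ have the following property: for each $n\ge1$, $m_{0,\alpha}$ is apart from $m_{n,\beta}$ for $\lambda$ many $\beta\in X_n$.*

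**Proof.** (i) A $\lambda$-branch would have finitely many restarts, and its last run would be a $\lambda$-branch of $U$. Given a strictly monotone $(f_\alpha)_{\alpha<\lambda}$, induction on $\beta$ shows that eventually the $f_\alpha$ have length $>\beta$ and a constant restriction to $\beta$. This uses that monotone $\lambda$-sequences of rationals are eventually constant. We would get a $\lambda$-branch.

(ii) By (i), each $E\subseteq I_1$ of power $\lambda$ has a point with $\lambda$ many points of $E$ on either side. So any two sets of power $\lambda$ have subsets of power $\lambda$, one lying entirely below the other. Apply this to each pair of coordinates in turn.

(iii) Otherwise $\lambda$ many $\alpha$ fail with the same $n$. Take a uniform ultrafilter on $X_n$ on which the size of $m_{n,\beta}$ is almost constant, and enumerate these sets. A node has fewer than $\lambda$ predecessors. So for each failing $\alpha$ there are $z_\alpha\in m_{0,\alpha}$ and $k$ such that $z_\alpha$ is below the $k$th element of $m_{n,\beta}$ in the tree for almost all $\beta$. The $z_\alpha$ with the same $k$ are pairwise comparable. This gives a $\lambda$-branch. $\square$

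**Case 1.** The images under $F$ of the skeleton tuples at $x_\alpha$ are terms in finitely many indices. For $\lambda$ many $\alpha$ they have the form $\tau(R,w_\alpha)$, where $\tau$ and the finite set $R$ are fixed, and the $w_\alpha$ are disjoint and have the same order type over $R$. Take $X,Y$ from Lemma 8.1(ii). The ordering formula has a constant truth value on $X\times Y$. But $X\times Y$ contains pairs in both orders, a contradiction.

**Case 2.** Represent each element of $M(I_1)$ as a term in finitely many indices and finitely many $c_\eta$. Its *support* consists of these indices and the ranges of these $\eta$. It is a countable set and a finite union of chains of the tree.

Since $\mu^\omega=\mu$, the $\Delta$-system lemma applies to countable sets. So for each $n$ there are $X_n\subseteq\lambda$ of power $\lambda$ and a set $R_n$ such that the following hold.

(a) For $\alpha\in X_n$, the support of $F(b_n(x_\alpha))$ is $R_n\cup u_{n,\alpha}$, where the $u_{n,\alpha}$ are disjoint from $R_n$ and from each other.

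(b) For $\alpha,\beta\in X_n$, an isomorphism of the linearly ordered supports, fixing $R_n$, carries the representation of $F(b_n(x_\alpha))$ to that of $F(b_n(x_\beta))$.

**8.2 Lemma.** *Let $e\in M(I_1)$ have support $S$. Then $\varphi_n(e,F(b_n(x_\alpha)))$ has the same truth value for all $\alpha\in X_n$ with $u_{n,\alpha}\cap S=\emptyset$.*

**Proof.** By Łoś's theorem it is enough to compare two such $\alpha$ in each coordinate of the ultrapower. There the formula has the form $\varphi_n(\sigma(\bar s),\tau(\bar r,\bar u))$, with finite $\bar s\subseteq S$, $\bar r\subseteq R_n$ and $\bar u\subseteq u_{n,\alpha}$.

The two orderings of the variables agree on $\bar s\bar r$ and on $\bar r\bar u$. So they are connected by adjacent transpositions, each exchanging a variable that occurs only in $\sigma$ with one that occurs only in $\tau$. Suppose one such transposition changed the truth value. Letting these two variables range over an interval of a dense order, we would get the order property for $\varphi_n$. But $T$ is stable. $\square$

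Let $m_{n,\alpha}$ be the finite set of elements of $u_{n,\alpha}$ which are minimal in the tree order. If two of these sets are apart, so are the corresponding sets $u_{n,\alpha}$. Using Lemma 8.1(iii) repeatedly, and shrinking the later $X_n$ each time, choose $\alpha_0<\alpha_1<\cdots$ with $\alpha_n\in X_n$ such that

(c) the sets $u_{n,\alpha_n}$ are pairwise apart;

(d) $u_{n,\alpha_n}$ is disjoint from the support of $F(d_n(x_{\alpha_0},\dots,x_{\alpha_{n-1}}))$.

Let $\eta=(x_{\alpha_n})_{n<\omega}$. By (c), a chain meets at most one $u_{n,\alpha_n}$. So for some $n$, the set $u_{n,\alpha_n}$ misses the support of $F(c_\eta)$. By (d) it misses the support of $e=F(c_\eta,d_n(\eta\restriction n))$.

By (6) and Lemma 8.2, $\varphi_n(e,F(b_n(x_\alpha)))$ holds for all but countably many $\alpha\in X_n$. This contradicts (4).

**Case 3.** The type $p$ has infinitely many parameters, so the argument of Case 1 does not apply directly. We show that the essential parameters need only finitely many indices. For $c\models p$ put
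$$B^\circ=acl(Cb(tp(cC/B))),\qquad C^\circ=acl(Cb(tp(cB/C))).$$
Then $A\subseteq B^\circ\subseteq B$ and $A\subseteq C^\circ\subseteq C$.

**8.3 Lemma.** $p\restriction B^\circ C^\circ\vdash p$.

**Proof.** Write $p=p(B,C)$. Suppose $B^*$ is conjugate to $B$ over $B^\circ$ and $B^*\downarrow_{B^\circ}BC$. Take $c\models p$ with $c\downarrow_{BC}B^*$. Then $cC\downarrow_{B^\circ}BB^*$, so $c$ realizes $p(B^*,C)$ too. Since $BB^*\downarrow_AC$, both $BC$ and $B^*C$ are $\subseteq_tBB^*C$. So each of $p(B,C)$ and $p(B^*,C)$ implies $tp(c/BB^*C)$, and they are equivalent. The same holds with the two sides exchanged.

Now let $B^*C^*$ be a conjugate of $BC$ over $B^\circ C^\circ$ which is independent from $BC$ over $B^\circ C^\circ$. Then $B^*\downarrow_{B^\circ}BC$ and $C^*\downarrow_{C^\circ}B^*C$. Hence $p(B,C)$, $p(B^*,C)$ and $p(B^*,C^*)$ are equivalent.

For any two conjugates of $BC$ there is a third which is independent from both. So the set of realizations of $p$ is invariant over $B^\circ C^\circ$. $\square$

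Choose a countable $R\subseteq I_1$ with $F(A)\subseteq K[R]$. Let $B^\circ_\alpha$ and $C^\circ_\alpha$ be the enumerated copies of $B^\circ$ and $C^\circ$ in $F(B_{x_\alpha})$ and $F(C_{x_\alpha})$.

**8.4 Lemma.** *For each $\alpha$ there is a finite $w_\alpha\subseteq I_1-R$ with $B^\circ_\alpha C^\circ_\alpha\subseteq K[R\cup w_\alpha]$.*

**Proof.** By symmetry we treat only $B^\circ_\alpha$. Put $B'=F(B_{x_\alpha})$. Choose $c',C'$ so that $(c',B',C')$ is a copy of $(c,B,C)$ and $c'C'\downarrow_{B'}M(I_1)$. Then $C'\downarrow_{F(A)}M(I_1)$, and $B^\circ_\alpha$ is the algebraic closure of the canonical base of $tp(c'C'/M(I_1))$. So it is enough to find a set $S$, finite over $R\times2$, with $c'\downarrow_{K(S)C'}M(I_1)$.

If there is none, we get increasing sets $S_n$, finite over $R\times2$, and $v_n\in S_{n+1}-S_n$, such that $c'$ forks with $K(S_n\cup\{v_n\})$ over $K(S_n)C'$. By Lemma 6.2(ii) and domination, $c'C'$ forks with $V_{v_n}$ over $K(S_n)$. On the other hand $V_{v_n}\downarrow_AK(S_n)C'$. So $c'$ forks with $V_{v_n}$ over $K(S_n)C'$, and we have a horizontal chain. $\square$

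Recall that $2^\omega<\lambda$. After enlarging $R$ by the root of a $\Delta$-system and keeping $\lambda$ many $\alpha$, we may assume the following.

(a) The $w_\alpha$ are pairwise disjoint and have the same order type over $R$.

(b) The induced map $K[R\cup w_\alpha]\to K[R\cup w_\beta]$ carries $B^\circ_\alpha C^\circ_\alpha$ to $B^\circ_\beta C^\circ_\beta$.

(c) No element of $w_\alpha$ is the first or the last point of $I_1$ realizing its cut over $R$.

Take $X,Y$ from Lemma 8.1(ii). Choose $\alpha,\alpha'\in X$ and $\beta,\beta'\in Y$ with $\alpha<\beta$ and $\alpha'>\beta'$. The type $F(p_{x_\alpha x_\beta})$ has a realization $z\in K[R\cup w_\alpha\cup w_\beta\cup w]$ for some finite $w$.

The map which fixes $R$ and sends $w_\alpha w_\beta$ to $w_{\alpha'}w_{\beta'}$ preserves the linear order. By density and (c), it extends to $w$. By (b), the image of $z$ realizes the restriction of $F(p_{x_{\alpha'}x_{\beta'}})$ to $B^\circ_{\alpha'}C^\circ_{\beta'}$. By Lemma 8.3 it realizes the whole type. This contradicts Lemma 6.3.

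We have reached a contradiction in each case.

**8.5 Theorem.** $M(I_0)\not\cong M(I_1)$. $\square$

Theorems 7.2 and 8.5, together with [HS3], give Theorem 1.1(ii). Part (i) is Theorem 5.2.

**8.6 Remark.** Under the assumptions of Theorem 1.1, the countable theories fall into three classes.

1. For classifiable theories, the game of length $\omega$ decides isomorphism ([Sh] XIII).
2. For unsuperstable arboreal theories, the game of length $\mu\times\omega$ does not decide it ([HS2]), but the game of length $\mu\times\omega_1$ does.
3. For all other theories, no $\lambda^+,\lambda$-tree suffices.

**8.7 Remark.** Suppose a stable theory has definable groups $G_0>G_1>\cdots$, each of infinite index in the preceding one. Take independent $b_n\in G_n$ with nonalgebraic cosets $b_nG_{n+1}$, and take $c\in\bigcap_nb_0\cdots b_nG_{n+1}$. The coset $b_nG_{n+1}$ is definable from $c$ and $b_{<n}$, so this is a horizontal chain. In particular, Theorem 1.1(ii) applies to every countable unsuperstable theory of modules. Chains of this kind are the group witnesses to unsuperstability studied in [LS].
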